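\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title[Bertrand's property in special relativity]{A short proof that Bertrand's property fails in special relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ortega and Rojas that no attractive central potential has Bertrand's property in special relativity. All the computations are done by hand. The argument applies to potentials of class $C^2$ and to each circular motion separately.
\end{abstract}

\maketitle

\section{Introduction}

In Newtonian mechanics a particle that starts close to a circular motion of a central force usually describes a rosette that never closes. Bertrand \cite{Ber} showed that only the laws of Hooke and Coulomb make all these motions periodic. His result has many proofs, among them a perturbative one in \cite[Appendix~A]{Gol} and one based on isochronous potentials in \cite{OrtRoj2019}.

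The same question can be asked in special relativity. The linear stability of circular motions was studied in \cite{AHR}, and an extension of Bertrand's theorem was sought in \cite{KumBha}. Ortega and Rojas \cite{OrtRoj2025} settled the problem by proving that no analytic attractive potential has Bertrand's property. They fix the angular momentum and first exclude the potentials for which it is the same on all circular motions. For the remaining potentials they use computer algebra to obtain the third and fourth derivatives and to expand a period function. This leads to a polynomial of degree five, whose roots are then discussed. We are not aware of a simpler proof in the literature.

The purpose of this note is to give one. We fix the energy, take the logarithm of the radius as coordinate and describe the potential by the speed of its circular motions. In these variables the coefficient of the orbit equation obeys a small first order system, from which its derivatives can be read off. The final contradiction comes from evaluating a rational function at speed zero and at the speed of light, except for the logarithmic potential, where a sign suffices. Constant angular momentum is no longer a special case and analyticity is not needed.

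The general plan, a constant period followed by conditions of first and third order, is classical and is also the plan of \cite{OrtRoj2025}. The continuity argument in Lemma~\ref{lem:period} goes back to Bertrand, and Lemma~\ref{lem:resonance} is the usual non-resonance argument, as in \cite[Appendix~A]{Gol}. Eliminating the Lorentz factor by means of the energy is also a known device (see \cite{KumBha,BDM}). Our contribution is the system \eqref{closed} and the conclusion drawn from it. No result of the cited works is used in the proof.

\section{Statement of the result}

We identify the plane with $\mathbb{C}$ and denote by $c$ the speed of light. A particle of mass $m$ in a central potential $V$ obeys the equation
\begin{equation}\label{EL}
m\frac{d}{dt}\bigl(\gamma\dot{\mathbf{x}}\bigr)=-V'(|\mathbf{x}|)\frac{\mathbf{x}}{|\mathbf{x}|},
\qquad
\gamma=\Bigl(1-\frac{|\dot{\mathbf{x}}|^2}{c^2}\Bigr)^{-1/2},
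\end{equation}
where $\mathbf{x}\neq0$ and $|\dot{\mathbf{x}}|<c$. We assume that
\begin{equation}\label{hyp}
V\in C^2(]0,+\infty[)\quad\text{and}\quad V'(r)>0\ \text{ for all } r>0.
\end{equation}
The function $\mathbf{x}(t)=r_0e^{i\omega t}$, $\omega>0$, is a solution exactly when its speed $v=r_0\omega$ satisfies
\begin{equation}\label{circular}
\frac{mv^2}{\sqrt{1-v^2/c^2}}=r_0V'(r_0).
\end{equation}
The left hand side increases from $0$ to $+\infty$ on $]0,c[$, so each radius $r_0>0$ carries one such motion. Let $\mathcal{C}_{r_0}$ be its orbit in the phase space. Following \cite{OrtRoj2025}, $V$ has the \emph{Bertrand property} if every $\mathcal{C}_{r_0}$ has a neighbourhood consisting of initial conditions of periodic solutions.

\begin{thm}\label{thm:main}
Assume \eqref{hyp} and let $r_0>0$. Then every neighbourhood of $\mathcal{C}_{r_0}$ contains the initial condition of a solution of \eqref{EL} that is not periodic. In particular, $V$ does not have the Bertrand property.
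\end{thm}

For analytic $V$ the last assertion is Theorem~2.1 of \cite{OrtRoj2025}. Section~\ref{sec:proof} contains the proof.

\section{The orbit equation at fixed energy and Bertrand's property}\label{sec:proof}

Replacing $t$ by $ct$ and $V$ by $V/(mc^2)$, we may assume $m=c=1$. Write $\mathbf{x}=re^{i\theta}$, $r=e^s$ and $U(s)=V(e^s)$. The energy $E=\gamma+U(s)$ and the angular momentum $\ell=\gamma r^2\dot\theta$ are conserved. We only consider motions with $\ell>0$, so that $s$ is a function of $\theta$. A prime will denote the derivative of a function with respect to its own argument.

From $\gamma\dot r=\ell s'/r$ and $\gamma r\dot\theta=\ell/r$ we get $\gamma^2-1=\ell^2(1+s'^2)/r^2$. The radial equation $\frac{d}{dt}(\gamma\dot r)=\ell^2/(\gamma r^3)-V'(r)$ becomes $s''=1+s'^2-\gamma U'(s)r^2/\ell^2$. Eliminating $\ell$ we obtain
\begin{equation}\label{orbit}
s''+(1+s'^2)\,\kappa(s)=0,\qquad
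\kappa(s)=\frac{\gamma\,U'(s)}{\gamma^2-1}-1,\qquad \gamma=E-U(s)>1.
\end{equation}
Here $E$ is a parameter. Put $g=U''/U'$ and $y=U'/\gamma$. Since $\gamma'=-U'$, the logarithmic derivatives of $1+\kappa$ and $y$ give
\begin{equation}\label{ky}
\kappa'=(1+\kappa)(g+2+2\kappa-y),\qquad y'=y(g+y).
\end{equation}

Let $w(s)\in\,]0,1[$ be the square of the speed of the circular motion of radius $e^s$. By \eqref{circular} we have $U'=w/\sqrt{1-w}$. Hence $w$ is of class $C^1$ and
\begin{equation}\label{wprime}
w'=\frac{2w(1-w)}{2-w}\,g.
\end{equation}
The circular motion of radius $e^\sigma$ has energy $E(\sigma)=U(\sigma)+(1-w(\sigma))^{-1/2}$. For $E=E(\sigma)$ the definitions and \eqref{ky} yield
\begin{equation}\label{at-sigma}
\kappa(\sigma)=0,\qquad y(\sigma)=w(\sigma),\qquad \kappa'(\sigma)=b(\sigma),\quad\text{where } b:=g+2-w.
\end{equation}
The inequality $b>0$ is the stability condition of \cite{AHR}. We denote by $s(\theta;\sigma,\epsilon)$ the solution of \eqref{orbit} with $E=E(\sigma)$, $s(0)=\sigma$ and $s'(0)=\epsilon$. For $\epsilon=0$ it is the constant $\sigma$.

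\begin{lem}\label{lem:period}
Assume that all the solutions of \eqref{EL} starting in some neighbourhood of $\mathcal{C}_{r_0}$ are periodic. Then there are an open interval $I\ni\ln r_0$ and numbers $\delta,\Theta>0$ such that $s(\cdot\,;\sigma,\epsilon)$ is $\Theta$-periodic for all $\sigma\in I$ and $0<\epsilon<\delta$. Moreover, $b$ is a positive constant on $I$.
\end{lem}

\begin{proof}
The function $s(\cdot\,;\sigma,\epsilon)$ describes the motion with
\[
\mathbf{x}(0)=e^\sigma,\qquad \dot{\mathbf{x}}(0)=\sqrt{w(\sigma)}\,\frac{\epsilon+i}{\sqrt{1+\epsilon^2}}.
\]
If $I$ and $\delta$ are small, this motion is periodic for $(\sigma,\epsilon)\in I\times\,]0,\delta[$. During one period $\theta$ increases by a positive multiple of $2\pi$. Thus $s$ is a non-constant periodic function whose minimal period lies in $\pi\mathbb{Q}$.

Let $\theta_-<0<\theta_+$ be the zeros of $s'$ closest to $0$. They are simple, for otherwise $s$ would be constant by uniqueness. Therefore they depend continuously on $(\sigma,\epsilon)$. Equation \eqref{orbit} is reversible, so $s$ is even about $\theta_-$ and about $\theta_+$, and its minimal period is $2(\theta_+-\theta_-)$. This is a continuous function on $I\times\,]0,\delta[$ with values in $\pi\mathbb{Q}$, hence a constant $\Theta$.

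It follows that $u=\partial_\epsilon s|_{\epsilon=0}$ is $\Theta$-periodic. It satisfies $u''+b(\sigma)u=0$ and $u'(0)=1$, so $b(\sigma)=(2\pi n/\Theta)^2$ for some integer $n\geq1$. Being continuous, $b$ is constant on $I$.
\end{proof}

A common period also imposes a condition of third order.

\begin{lem}\label{lem:resonance}
Let $\kappa$ be a function of class $C^\infty$ near $\sigma$ with $\kappa(\sigma)=0$ and $\kappa'(\sigma)=b>0$. Assume that the solutions of $s''+(1+s'^2)\kappa(s)=0$ with $s(0)=\sigma$, $s'(0)=\epsilon$ have a common period $\Theta$ for all small $\epsilon>0$. Then $\kappa_2=\kappa''(\sigma)$ and $\kappa_3=\kappa'''(\sigma)$ satisfy
\begin{equation}\label{resonance}
5\kappa_2^2-3b\kappa_3-6b^3=0.
\end{equation}
\end{lem}

\begin{proof}
By smooth dependence, $s=\sigma+\epsilon u_1+\epsilon^2u_2+\epsilon^3u_3+O(\epsilon^4)$ on compact intervals. The functions $u_j$ are $\Theta$-periodic and solve
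\begin{gather*}
u_1''+bu_1=0,\qquad u_2''+bu_2=-\tfrac12\kappa_2u_1^2,\\
u_3''+bu_3=-\kappa_2u_1u_2-\tfrac16\kappa_3u_1^3-b\,u_1(u_1')^2.
\end{gather*}
With $\phi=\sqrt b\,\theta$, the initial conditions give
\[
u_1=\frac{\sin\phi}{\sqrt b},\qquad u_2=-\frac{\kappa_2}{6b^2}(1-\cos\phi)^2.
\]
Multiply the equation for $u_3$ by $u_1$ and average over $[0,\Theta]$. The left hand side vanishes after two integrations by parts. The averages of $\sin^2\phi\,(1-\cos\phi)^2$, $\sin^4\phi$ and $\sin^2\phi\cos^2\phi$ are $\frac58$, $\frac38$ and $\frac18$. Hence
\[
0=\frac{5\kappa_2^2}{48b^3}-\frac{\kappa_3}{16b^2}-\frac18,
\]
which is \eqref{resonance}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the conclusion fails and take $I$ and the constant $b>0$ from Lemma~\ref{lem:period}. On $I$ we have $g=b-2+w$, so \eqref{wprime} is an autonomous equation,
\begin{equation}\label{ode}
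w'=X(w),\qquad X(w):=\frac{2w(1-w)(b-2+w)}{2-w}.
\end{equation}
In particular $w$, and with it $U$, is of class $C^\infty$ on $I$. From \eqref{wprime} we also get
\[
w'-w(g+w)=-\frac{w^2(g+2-w)}{2-w}=-bZ(w),\qquad Z(w):=\frac{w^2}{2-w}.
\]

Fix $\sigma\in I$, take $E=E(\sigma)$ and put $z=w-y$. Since $w(g+w)-y(g+y)=z(g+w+y)$, the equations \eqref{ky} take near $\sigma$ the form
\begin{equation}\label{closed}
\begin{cases}
\kappa'=(1+\kappa)(b+2\kappa+z),\\
z'=-bZ(w)+z\,(b-2+3w-z).
\end{cases}
\end{equation}
By \eqref{at-sigma}, $\kappa(\sigma)=z(\sigma)=0$. Write $z_1=z'(\sigma)$ and $z_2=z''(\sigma)$. Differentiating the first equation twice, we find
\[
\kappa_2=b(b+2)+z_1,\qquad \kappa_3=(b+2)\kappa_2+2b(2b+z_1)+z_2.
\]
Lemma~\ref{lem:resonance} applies, and \eqref{resonance} reads
\[
2b^2(b-1)(b-4)+b(b+14)z_1+5z_1^2-3bz_2=0.
\]
The second equation in \eqref{closed} gives
\[
z_1=-bZ,\qquad z_2=-b\bigl(Z'X+(b-2+3w)Z\bigr),
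\]
where $Z$, $Z'$ and $X$ are evaluated at $w=w(\sigma)$. Substituting and dividing by $b^2$, we conclude that $R(w(\sigma))=0$ for every $\sigma\in I$, where
\begin{equation}\label{R}
R(w):=2(b-1)(b-4)+Z(w)\bigl(2b-20+9w+5Z(w)\bigr)+3Z'(w)X(w).
\end{equation}

If $w$ is not constant on $I$, the rational function $R$ vanishes on an interval and so it vanishes identically. But $X(0)=X(1)=0$, $Z(0)=0$ and $Z(1)=1$, whence
\[
R(0)=2(b-1)(b-4),\qquad R(1)=2(b^2-4b+1).
\]
These two numbers cannot both be zero.

If $w$ is constant on $I$, then $X(w)=0$ with $0<w<1$. Therefore $b=2-w\in\,]1,2[$ and $0<Z(w)<1$. The first term of \eqref{R} is negative. So is the second, because $2b-20+9w+5Z<4-20+9+5<0$. The third is zero, and thus $R(w)<0$. In both cases we have a contradiction.
\end{proof}

\begin{rem}
The equation $R(0)=0$ is the Newtonian condition: $b=1$ corresponds to Coulomb's law and $b=4$ to the harmonic oscillator. The equation $R(1)=0$ is its counterpart at the speed of light and requires $b=2\pm\sqrt3$. The function $w$ need not approach either $0$ or $1$, since the proof only uses that $R$ is rational. The case of constant $w$ is that of a logarithmic potential.

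As a check, which plays no role in the proof, the polynomial $Q$ of degree five found by computer algebra in \cite{OrtRoj2025} can be recovered from \eqref{R}. Its parameter is $a=b-1$, and
\[
Q(x)=-\tfrac12(1+x)^2(2+x)^3\,R\Bigl(\frac{x}{1+x}\Bigr).
\]
\end{rem}

\end{document}
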